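\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Convergence of Fubini-Study currents]{A short proof of the convergence of Fubini-Study currents for singular metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semipositive singular metric $h$ on a holomorphic line bundle $L$, continuous off a compact analytic set $\Sigma$ of codimension at least $k$. Coman and Marinescu showed that if the Bergman kernel functions of $L^{\otimes p}$ satisfy $\log P_p=o(p)$ locally uniformly off $\Sigma$, then the $k$-th powers of the normalized Fubini-Study currents converge to $c_1(L,h)^k$ across $\Sigma$. We give an elementary proof of this theorem in its full generality. The existence of the wedge products, the bound on their masses and the value of their limit all come from one support lemma, which is proved by the Leibniz rule. Oka's inequality, Siu's decomposition, slicing and the study of base loci are not needed.
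\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sections of the powers $L^p:=L^{\otimes p}$ of a positive line bundle $(L,h)$ over a compact complex manifold embed the manifold in projective spaces. Tian \cite{Ti90} proved that, if one uses orthonormal bases, the induced Fubini-Study forms divided by $p$ tend to the curvature form $c_1(L,h)$. We refer to \cite{MM07} for the underlying Bergman kernel expansions and their versions on complete manifolds.

When $h$ is singular these forms become currents, and the Bergman kernel is often controlled only away from the singularities. Coman and Marinescu \cite{CM} found that a very weak control there already forces convergence on the whole manifold. Their hypotheses are as follows.

\medskip

(A) $\Sigma\neq X$ is a compact analytic subset of a connected, possibly noncompact, $n$-dimensional complex manifold $X$, which carries a Hermitian form $\Omega$.

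\smallskip

(B) $h$ is a singular Hermitian metric on a holomorphic line bundle $L\to X$. It is continuous off $\Sigma$, and its curvature current $\gamma=c_1(L,h)$ is positive.

\smallskip

(C) $f\in L^1_{loc}(X\setminus\Sigma,\Omega^n)$, and every point of $(X\setminus\Sigma)\cup\Sigma^{n-1}_{reg}$ has a neighborhood on which the essential infimum of $f$ is positive. By $\Sigma^{n-1}_{reg}$ we mean the set of points near which $\Sigma$ is a smooth hypersurface.

\medskip

Let $H^0_{(2)}(X\setminus\Sigma,L^p)$ be the Hilbert space of holomorphic sections $S$ of $L^p$ over $X\setminus\Sigma$ with
$$\|S\|_p^2=\int_{X\setminus\Sigma}|S|^2_{h^p}\,f\Omega^n<\infty.$$
Choose a finite or countable orthonormal basis $\{S^p_j\}$ and write $S^p_j=s^p_j\,e_L^{\otimes p}$ in a local holomorphic frame $e_L$. The Bergman kernel function and the Fubini-Study current are given on $X\setminus\Sigma$ by
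\begin{equation}\label{e:def}
P_p=\sum_j|S^p_j|^2_{h^p}\,,\qquad\gamma_p=\frac12\,dd^c\log F_p\,,\quad\text{where }F_p=\sum_j|s^p_j|^2
\end{equation}
and $dd^c=\frac i\pi\partial\overline\partial$. The definition of $\gamma_p$ presupposes that the space is nonzero. Under \eqref{e:hyp} below this holds for all large $p$.

Our aim is to give a simple proof of the following result, \cite[Theorem 1.1]{CM}.

\begin{Theorem}[Coman--Marinescu]\label{T:mt}
Assume (A)--(C). Every section in $H^0_{(2)}(X\setminus\Sigma,L^p)$ extends holomorphically to $X$, and \eqref{e:def} defines a positive closed current $\gamma_p$ on all of $X$, the same for every orthonormal basis. Suppose moreover that
\begin{equation}\label{e:hyp}
\frac1p\log P_p\to0\quad\text{uniformly on compact subsets of }X\setminus\Sigma,
\end{equation}
and let $1\leq k\leq n$ satisfy $\dim\Sigma\leq n-k$ (so $k=1$ is always allowed). Then $\gamma^k$ is well defined on $X$. Given an open set $W$ with $\Sigma\subset W\Subset X$, the current $\gamma_p^k$ is well defined on $W$ for all large $p$. Finally, $p^{-k}\gamma_p^k\to\gamma^k$ weakly on $X$.
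\end{Theorem}

In \cite{CM} the products are defined by Demailly's criterion \cite[Corollary 2.11]{D93}, after an estimate for the dimension of the base loci. Their masses are bounded separately for $k=1$, for $k=n$ and for $1<k<n$, in the last case by two applications of the Oka inequality of Forn\ae ss and Sibony \cite{FS95}. A limit current could still differ from $\gamma^k$ along the $(n-k)$-dimensional components of $\Sigma$. This is excluded by means of Federer's support theorem, Siu's decomposition \cite{Siu74} and slicing.

Among later developments we mention the orbifold case \cite{CM13} and estimates for the speed of equidistribution \cite{DMM16}. Coman, Marinescu and Nguy\^en \cite[Proposition 3.1]{CMN16} derive the convergence of wedge products quickly from \cite[Theorem 3.5]{FS95}, when $X$ is compact K\"ahler and the curvature is strictly positive. They use a bound $P_p\geq c>0$ valid up to $\Sigma$, which \eqref{e:hyp} does not provide. We know of no earlier proof of the full Theorem \ref{T:mt} other than the original one.

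Our proof works one degree lower. If $\varphi_p$ is a potential of $\gamma_p/p$, the current $\varphi_p(\gamma_p/p)^{k-1}$ has bidimension $(l,l)$ with $l=n-k+1>\dim\Sigma$. A current $D$ of this bidimension which lives on $\Sigma$ must vanish, provided $D$ and $dd^cD$ have measure coefficients (Lemma \ref{L:supp}). We use this twice. If the masses of $\varphi_p(\gamma_p/p)^{k-1}$ were infinite or unbounded, then truncating and dividing by the mass would produce a nonzero such $D$. Once the masses are bounded, the difference between any limit and the expected limit is again such a $D$. This gives Theorem \ref{T:cont}, and Theorem \ref{T:mt} follows by induction, with no distinction of cases.

Lemma \ref{L:supp} is not new. It is an easy case of the support theorems of Alessandrini and Bassanelli \cite{AB93,Ba94}, which Dinh and Sibony \cite[Lemma 3.3]{DS07} used to identify limits of non-closed currents. We prove it by adapting the usual argument for normal currents \cite[Chapter III, \S2]{Dbook}. Division by the mass appears in \cite[Lemma 3.3]{CM}, where it is applied to components of the base loci. The preparatory Lemmas \ref{L:max} and \ref{L:FS} are standard and follow \cite{CM}. Our contribution is to apply the support lemma and the normalization to the potentials, which makes the other tools listed above unnecessary.

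\medskip

Following Shiffman and Zelditch \cite{ShZ99}, Coman and Marinescu deduce a result on random zeros, \cite[Theorem 1.2]{CM}. For compact $X$, let $\lambda_p$ be the unitarily invariant probability measure on the unit sphere $\mathcal S^p$ of the finite dimensional space $H^0_{(2)}(X\setminus\Sigma,L^p)$. Write $[\sigma=0]$ for the current of integration on the divisor of $\sigma\in\mathcal S^p$.

\begin{Theorem}[Coman--Marinescu]\label{T:zeros}
Let $X$ be compact, and assume (A)--(C), \eqref{e:hyp} and $\dim\Sigma\leq n-k$, where $1\leq k\leq n$. If $p$ is large, then $[\sigma_1=0]\wedge\ldots\wedge[\sigma_k=0]$ is a well defined positive closed current for $\lambda_p^k$-almost every $(\sigma_1,\ldots,\sigma_k)$, and its expectation exists and equals $\gamma_p^k$. Divided by $p^k$, these expectations converge weakly to $\gamma^k$.
\end{Theorem}

Section \ref{S:prelim} fixes the definitions, and Section \ref{S:proof} contains the entire proof of Theorem \ref{T:mt}. In Section \ref{S:zeros} we show that Theorem \ref{T:zeros} follows from it by Fubini's theorem, without the Bertini theorem used in \cite{CM}.

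\section{Preliminaries}\label{S:prelim}

Besides the facts in this section and the basic properties of plurisubharmonic (psh) functions, Section \ref{S:proof} uses two textbook results (see \cite{Dbook}). Holomorphic functions extend across analytic sets of codimension at least $2$, and the singular locus of an analytic set is an analytic set of smaller dimension.

\subsection{Singular metrics and potentials}\label{SS:metrics}

In a local frame we write $|e_L|_h=e^{-v}$. Assumption (B) says that the weight $v$ is psh, and is finite and continuous off $\Sigma$. We have $\gamma=dd^cv$.

Let $\alpha$ be a smooth closed real $(1,1)$ form. A function $\varphi$ is called $\alpha$-psh if $\varphi+g$ is psh whenever $g$ is a smooth local potential of $\alpha$, that is, $dd^cg=\alpha$.

\subsection{Positive currents and wedge products}\label{SS:currents}

A current has order $0$ if its coefficients are Radon measures. A positive current $T$ of bidimension $(l,l)$ has order $0$, and its coefficients are locally dominated by a multiple of the trace measure $|T|=T\wedge\Omega^l$. Hence a sequence of positive currents, or of negative currents, with locally bounded masses has a weakly convergent subsequence. Conversely, if positive currents converge weakly, then their masses are locally bounded, so they also converge on continuous forms with compact support.

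Suppose that $T$ is positive and closed, $l\geq1$, and $u\in L^1_{loc}(|T|)$ is psh. Following Bedford and Taylor \cite{BT82}, one sets $dd^cu\wedge T:=dd^c(uT)$. This current is closed, and
\begin{equation}\label{e:pos}
dd^c(uT)\geq0.
\end{equation}
Indeed, local regularizations $u_\varepsilon\searrow u$ satisfy $dd^c(u_\varepsilon T)=dd^cu_\varepsilon\wedge T\geq0$, and $u_\varepsilon T\to uT$ by dominated convergence. For an $\alpha$-psh function $\varphi\in L^1_{loc}(|T|)$, taking $u=\varphi+g$ gives the positive closed current
\begin{equation}\label{e:wedge}
(\alpha+dd^c\varphi)\wedge T=\alpha\wedge T+dd^c(\varphi T).
\end{equation}

As in \cite[Section 2.4]{CM}, a product of positive closed $(1,1)$ currents is called \emph{well defined} if it and its subproducts can be formed in this way, one factor at a time. For $R=\alpha+dd^c\varphi$, the power $R^k$ is thus well defined when $\varphi\in L^1_{loc}(|R^j|)$ for $j=0,\ldots,k-1$, where $R^0=1$ and $R^{j+1}=R\wedge R^j$.

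\section{Proof of Theorem \ref{T:mt}}\label{S:proof}

Lemmas \ref{L:max} and \ref{L:FS} give the assertions of Theorem \ref{T:mt} that concern a fixed $p$. Next come the support lemma and the continuity result, Theorem \ref{T:cont}. The remaining assertions follow by applying that result $k$ times.

\begin{Lemma}\label{L:max}
If a family of psh functions on an open set $U\subset X$ is locally uniformly bounded above on $U\setminus\Sigma$, then it is so on $U$.
\end{Lemma}

\begin{proof}
Work in a coordinate ball $B\subset U$ centered at a given point $0$. A complex line through $0$ and a point of $B\setminus\Sigma$ meets $\Sigma\cap B$ in a discrete set. So it contains a circle $C\subset B\setminus\Sigma$ centered at $0$. For small $\varepsilon$, the circles $z+C$ with $|z|\leq\varepsilon$ fill a compact set $K\subset B\setminus\Sigma$. By the maximum principle, $u(z)\leq\max_Ku$ for $|z|\leq\varepsilon$ and every psh function $u$ on $U$.
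\end{proof}

\begin{Lemma}\label{L:FS}
Under (A)--(C), the sections in $H^0_{(2)}(X\setminus\Sigma,L^p)$ extend holomorphically to $X$. If this space is nonzero and $e_L$ is a frame on an open set $U\subset X$, then $\log F_p$ is psh on $U$ and does not depend on the basis.
\end{Lemma}

\begin{proof}
Write $S=s\,e_L^{\otimes p}$. Each point of $(X\setminus\Sigma)\cup\Sigma^{n-1}_{reg}$ has a neighborhood $V$ on which $e^{-2pv}f$ is a.e.\ bounded below by a positive constant. Thus, with $C$ independent of $S$,
\begin{equation}\label{e:L2}
\int_{V\setminus\Sigma}|s|^2\,\Omega^n\leq C\|S\|_p^2.
\end{equation}
Where $\Sigma=\{z_1=0\}$, this rules out negative powers in the Laurent expansion of $s$ in $z_1$. So $S$ extends across $\Sigma^{n-1}_{reg}$. It then extends across the rest of $\Sigma$, which is analytic of codimension at least $2$.

By \eqref{e:L2} and the submean inequality, the functions $|s|^2$ with $\|S\|_p\leq1$ are locally uniformly bounded on $U\setminus\Sigma$, hence on $U$ by Lemma \ref{L:max}. Parseval's identity for the bounded functional $S\mapsto s(z)$ gives
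$$F_p(z)=\sup\{|s(z)|^2:\ \|S\|_p\leq1\},\qquad z\in U.$$
So $F_p$ is locally bounded and independent of the basis. If $K'\subset U$ is a compact neighborhood of a compact set $K$, the submean inequality yields $\sum_j\max_K|s^p_j|^2\leq C'\int_{K'}F_p\,\Omega^n<\infty$, so $F_p$ is continuous. Therefore $\log F_p$ is upper semicontinuous. As the increasing limit of the psh functions $\log\sum_{j\leq N}|s_j^p|^2$, it is psh.
\end{proof}

A change of frame adds a pluriharmonic function to $\log F_p$. Hence $\gamma_p$ is a positive closed current on $X$, and the first part of Theorem \ref{T:mt} is proved.

\begin{Lemma}\label{L:supp}
Let $D$ be a current of bidimension $(l,l)$ on an $n$-dimensional complex manifold, supported in an analytic set $A$ with $\dim A<l$. If $D$ and $dd^cD$ have order $0$, then $D=0$.
\end{Lemma}

\begin{proof}
Near a regular point of $A$ choose coordinates with $A=\{z_1=\ldots=z_q=0\}$, so $n-q<l$. The coefficients of $D$ and $dd^cD$ are measures carried by $A$. Both currents therefore annihilate every test form whose coefficients vanish on $A$. For $a,b\leq q$ and any test form $\eta$ of bidegree $(l-1,l-1)$ in the chart, we get
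$$0=\langle dd^cD,z_a\overline z_b\,\eta\rangle=\langle D,dd^c(z_a\overline z_b\,\eta)\rangle=\frac i\pi\,\langle D,dz_a\wedge d\overline z_b\wedge\eta\rangle,$$
because the other terms given by the Leibniz rule contain a factor $z_a$ or $\overline z_b$. Since $l>n-q$, each monomial $dz_I\wedge d\overline z_J$ with $|I|=|J|=l$ has a factor $dz_a\wedge d\overline z_b$ with $a,b\leq q$. So $D=0$ in the chart. Thus $D$ is supported in the singular locus of $A$, and we conclude by induction on $\dim A$.
\end{proof}

\begin{Theorem}\label{T:cont}
Let $\Sigma$ be a compact analytic subset of a Hermitian manifold $(W,\Omega)$, and let $\alpha$ be a smooth closed real $(1,1)$ form on $W$. Assume that:

(i) $T_p,T$ are positive closed currents of bidimension $(l,l)$ on $W$, with $l\geq1$ and $l>\dim\Sigma$, and $T_p\to T$ weakly.

(ii) $\varphi_p,\varphi\leq0$ are $\alpha$-psh functions on $W$, $\varphi$ is finite and continuous on $W\setminus\Sigma$, and $\varphi_p\to\varphi$ uniformly outside every neighborhood of $\Sigma$.

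Then $\varphi\in L^1_{loc}(W,|T|)$, and $\varphi_p\in L^1_{loc}(W,|T_p|)$ for all large $p$. Moreover, weakly on $W$,
$$\varphi_pT_p\to\varphi T\qquad\text{and}\qquad(\alpha+dd^c\varphi_p)\wedge T_p\to(\alpha+dd^c\varphi)\wedge T.$$
\end{Theorem}

\begin{proof}
The $T_p$ have locally bounded masses and converge on continuous forms with compact support. Writing $\varphi_pT_p=(\varphi_p-\varphi)T_p+\varphi T_p$ off $\Sigma$, we see from (ii) that
\begin{equation}\label{e:off}
\varphi_pT_p\to\varphi T\ \text{ on }W\setminus\Sigma,\qquad\limsup_{p\to\infty}\int_K|\varphi_p|\,d|T_p|<\infty
\end{equation}
for every compact set $K\subset W\setminus\Sigma$. Since $\Sigma$ is compact, we can fix a smooth function $\chi\geq0$ with compact support in $W$ and equal to $1$ on an open neighborhood $V$ of $\Sigma$.

\smallskip

{\em Step 1.} We bound the mass near $\Sigma$:
\begin{equation}\label{e:mass}
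\limsup_{p\to\infty}\int\chi\,|\varphi_p|\,d|T_p|<\infty.
\end{equation}
Suppose not, and pass to a subsequence along which these integrals, which may equal $+\infty$, tend to $+\infty$. By monotone convergence there are constants $N_p>0$ such that the bounded functions $\psi_p=\max(\varphi_p,-N_p)$ satisfy
$$0<M_p:=\int\chi\,|\psi_p|\,d|T_p|\to\infty.$$
Each $M_p$ is finite. The negative currents $D_p=M_p^{-1}\psi_pT_p$ satisfy $\langle D_p,\chi\Omega^l\rangle=-1$, so they have mass at most $1$ on $V$. Their masses on compact subsets of $W\setminus\Sigma$ tend to $0$, by \eqref{e:off} and $|\psi_p|\leq|\varphi_p|$. A subsequence therefore converges to a negative current $D$ supported in $\Sigma$, with $\langle D,\chi\Omega^l\rangle=-1$.

Near any point of $W$ take a smooth psh function $\rho$ with $dd^c\rho\geq\alpha$, for instance a large multiple of $|z|^2$. Then $\psi_p+\rho=\max(\varphi_p+\rho,\rho-N_p)$ is psh and locally bounded, so \eqref{e:pos} gives
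$$dd^cD_p\geq-M_p^{-1}\,dd^c\rho\wedge T_p\,.$$
The right side tends to $0$. Hence $dd^cD$ is positive, and in particular has order $0$. Lemma \ref{L:supp} gives $D=0$, a contradiction.

\smallskip

{\em Step 2.} We identify the limit. For large $p$ we have $|\varphi_p|\leq|\varphi|+1$ on $W\setminus V$. Together with \eqref{e:mass}, this shows that from some index on $\varphi_p\in L^1_{loc}(W,|T_p|)$, and that the negative currents $\varphi_pT_p$ have locally uniformly bounded masses. The same conclusion for the constant sequences $\varphi_p=\varphi$, $T_p=T$ gives $\varphi\in L^1_{loc}(W,|T|)$.

Let $R$ be the limit of a subsequence of $\varphi_pT_p$, and put $D=R-\varphi T$. This current has order $0$, and it is supported in $\Sigma$ by \eqref{e:off}. Along the subsequence, \eqref{e:wedge} yields
$$dd^cD=\lim\big[(\alpha+dd^c\varphi_p)\wedge T_p\big]-(\alpha+dd^c\varphi)\wedge T.$$
This is a difference of two positive currents, so it has order $0$. By Lemma \ref{L:supp}, $R=\varphi T$. Hence $\varphi_pT_p\to\varphi T$, and the last assertion follows from \eqref{e:wedge}.
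\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:mt}]
Assume \eqref{e:hyp}, and discard the finitely many $p$ for which the space of sections is zero. Fix a smooth metric $h_0$ on $L$, with local weights $g$ and curvature form $\alpha=dd^cg$. The functions
$$\varphi=v-g,\qquad\varphi_p=\frac1{2p}\log F_p-g$$
do not depend on the frame. They are $\alpha$-psh on $X$, by (B) and Lemma \ref{L:FS}, and
$$\gamma=\alpha+dd^c\varphi,\qquad\frac1p\,\gamma_p=\alpha+dd^c\varphi_p\,.$$
On $X\setminus\Sigma$ we have $\varphi_p-\varphi=\frac1{2p}\log P_p$, so $\varphi_p\to\varphi$ locally uniformly there. By Lemma \ref{L:max}, applied to the functions $\varphi_p+g$, the sequence $\{\varphi_p\}$ is locally uniformly bounded above on $X$.

Fix an open set $W$ with $\Sigma\subset W\Subset X$. After multiplying $h_0$ by a constant we have $\varphi,\varphi_p\leq0$ on $W$ for all $p$. Hypothesis (ii) of Theorem \ref{T:cont} then holds on $W$, because $\overline W\setminus V$ is a compact subset of $X\setminus\Sigma$ for every open set $V\supset\Sigma$.

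We claim that for $j=0,\ldots,k$ the currents $\gamma^j$ and, for large $p$, $\gamma_p^j$ are well defined on $W$, and that $p^{-j}\gamma_p^j\to\gamma^j$ on $W$. This is trivial for $j=0$. If it holds for some $j<k$, then $T_p=p^{-j}\gamma_p^j$ and $T=\gamma^j$ have bidimension $(l,l)$ with
$$l=n-j>n-k\geq\dim\Sigma.$$
So Theorem \ref{T:cont} gives the claim for $j+1$. Every compact subset of $X$ lies in such a set $W$, and the theorem follows.
\end{proof}

\begin{Remark}
At any stage of the induction one may use the constant sequence $\varphi$ in place of $\varphi_p$. So for $0\leq j\leq k$ the mixed products $p^{-j}\gamma_p^j\wedge\gamma^{k-j}$ are also well defined on $W$ for large $p$, and they converge to $\gamma^k$, as stated in \cite[Remark 3.5]{CM}.
\end{Remark}

\begin{Remark}
Theorem \ref{T:cont} takes the place of \cite[Lemma 3.3 and Theorem 3.4]{CM}. The latter theorem is local and allows a noncompact $\Sigma$, while it assumes that the approximating products exist. We do not reprove that auxiliary statement. Step 1 uses the compactness of $\Sigma$, which is part of (A), and it yields the existence of the products along with the mass bound.
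\end{Remark}

\section{Expected zeros of random sections}\label{S:zeros}

We now deduce Theorem \ref{T:zeros}. The averaging formula \eqref{e:avg} is the one used in \cite[Lemma 3.1]{ShZ99} and \cite[Proposition 4.2]{CM}. Here it also shows that the random products exist.

\begin{proof}[Proof of Theorem \ref{T:zeros}]
Keep the notation above, with $W=X$. Fix $p$ so large that $\gamma_p^k$ is well defined, that is, $\varphi_p\in L^1(X,|\gamma_p^j|)$ for $j<k$. For $\sigma=\sum_ia_iS^p_i\in\mathcal S^p$ put $u_\sigma=\log|\sigma|_{h_0^p}$. Then $u_\sigma\leq p\varphi_p\leq0$ by the Cauchy-Schwarz inequality, and $[\sigma=0]=p\alpha+dd^cu_\sigma$ by the Poincar\'e-Lelong formula. The unitary invariance of $\lambda_p$ gives, for every $x\in X$,
\begin{equation}\label{e:avg}
\int u_\sigma(x)\,d\lambda_p(\sigma)=p\varphi_p(x)+c_p\,,\qquad c_p=\int\log|a_1|\,d\lambda_p>-\infty.
\end{equation}
At a common zero of all the sections both sides equal $-\infty$.

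We show by induction on $j\leq k$ that $Z_\tau=[\tau_1=0]\wedge\ldots\wedge[\tau_j=0]$ exists for almost every $\tau\in(\mathcal S^p)^j$, depends measurably on $\tau$, and has expectation $\gamma_p^j$. For $j=0$ we have $Z_\tau=1$.

Assume the statement for some $j<k$. The Radon measures $\int|Z_\tau|\,d\lambda_p^j(\tau)$ and $|\gamma_p^j|$ agree on smooth functions, so they are equal. By Tonelli's theorem and \eqref{e:avg},
$$\iint\Big(\int_X|u_\sigma|\,d|Z_\tau|\Big)\,d\lambda_p(\sigma)\,d\lambda_p^j(\tau)=-\int_X(p\varphi_p+c_p)\,d|\gamma_p^j|<\infty.$$
Thus the positive closed current $[\sigma=0]\wedge Z_\tau=p\alpha\wedge Z_\tau+dd^c(u_\sigma Z_\tau)$ exists for almost every $(\sigma,\tau)$. It depends measurably on $(\sigma,\tau)$, since $(\sigma,x)\mapsto u_\sigma(x)$ is a Borel function. By Fubini's theorem the expectation of $u_\sigma Z_\tau$ is $(p\varphi_p+c_p)\gamma_p^j$. As $\gamma_p^j$ is closed, the expectation of $[\sigma=0]\wedge Z_\tau$ is
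$$p\alpha\wedge\gamma_p^j+dd^c(p\varphi_p\,\gamma_p^j)=\gamma_p^{j+1}.$$
This completes the induction.

Each subfamily of $j$ of the sections $\sigma_1,\ldots,\sigma_k$ has law $\lambda_p^j$, so almost surely all the subproducts exist as well. The convergence of the normalized expectations is the last assertion of Theorem \ref{T:mt}.
\end{proof}

\end{document}
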